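\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Uniqueness of generic smooth superpositions]{Uniqueness of representation for generic smooth superpositions of functions of fewer variables and for Kolmogorov--Arnold networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic smooth Kolmogorov--Arnold network of arbitrary depth and width is determined by the function it represents: its hidden variables are unique up to a permutation and affine changes. The only assumption, which is necessary, is that every hidden variable has at least two arguments. Uniqueness holds among all smooth networks with at most as many hidden variables, whatever their architecture. We also establish the corresponding result for superpositions of functions of several variables, as in Hilbert's thirteenth problem, under a combinatorial condition of irredundancy.
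\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about representing a function as a superposition of functions of fewer variables are whether a representation exists and whether it is unique. The first is the subject of Hilbert's thirteenth problem \cite{hilbert}. For continuous functions it was answered affirmatively by Arnold and Kolmogorov \cite{arnold,kolmogorov}, whereas for analytic and smooth functions there are obstructions \cite{hilbert,ostrowski,vitushkin}. This paper answers the second question for generic smooth superpositions. The answer is complete for superpositions of functions of one variable and addition. For functions of several variables it covers all schemes of substitution that we call \emph{irredundant} (Definition \ref{irredundant} below).

To be more specific, Kolmogorov showed that every continuous function on the $n$-dimensional cube can be written as
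\begin{equation}\label{kolm}
F(x_1,\ldots,x_n)=\sum_{j=1}^{N} g_j\Big(\sum_{i=1}^n \varphi_{ji}(x_i)\Big)
\end{equation}
with $N=2n+1$ and continuous $g_j$ and $\varphi_{ji}$. Expressions of this kind, iterated to any depth, are now widely used under the name of \emph{Kolmogorov--Arnold networks} \cite{kan,guide}. The inner sums are called \emph{hidden variables}. In applications one wishes to read the structure of $F$ from them, which makes sense only if $F$ determines them. In Kolmogorov's theorem they do not depend on $F$ at all. Uniqueness can fail for polynomials too, as the rotational invariance of $(x_1+x_2)^2+(x_1-x_2)^2$ shows.

Our main result, Theorem \ref{main additive}, says that for smooth networks such failures are exceptional. If one polynomial in finitely many derivatives of the constituent functions does not vanish, then no smooth network with fewer hidden variables represents $F$, and every smooth network with equally many has the same hidden variables up to their order and affine changes. The competing network need not be generic, and its depth and connections are arbitrary. Theorem \ref{main general} is the analogous statement for functions of several variables. Theorem \ref{main persistence} describes what survives in representations of unrestricted size.

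For $N=1$ the uniqueness of \eqref{kolm} is classical. In two variables it amounts to the fact that a planar $3$-web has at most one abelian relation up to scale \cite{blaschke}; for its statistical version see \cite{horowitz}. The case of linear $\varphi_{ji}$ is that of sums of ridge functions \cite{diaconis}. Superpositions in two variables and their decomposition were studied by Beloshapka \cite{bel1,bel2}, and superpositions along trees were studied in \cite{trees}. For deep networks with affine connections and a fixed activation function, such as $\tanh$, uniqueness theorems were obtained by Fefferman \cite{fefferman} and by Vla\v{c}i\'c and B\"olcskei \cite{vlacic} from the complex singularities of that function. For a generic polynomial activation function of high degree, finiteness of the number of representations was shown in \cite{razor}. As far as we know, no uniqueness theorem was available for \eqref{kolm} with arbitrary $N$, or for networks of arbitrary architecture in which every connection carries its own unknown function.

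The proof combines two known ideas. The first is that an infinitesimal variation of a generic representation must be matched by a variation of any other representation of the same object. It underlies the theory of generic global rigidity of frameworks \cite{connelly} and the study of secant varieties through contact loci \cite{chiantini}. We implement it by applying derivations of the field of constants to Taylor coefficients. This turns the problem into one about linear superpositions in the sense of \cite{vh}. The second idea is Abel's method of eliminating arbitrary functions \cite{abel}, as used in web geometry \cite{pereira}. Together they show that every representation of $F$ contains the foliations defined by the hidden variables of the generic one. Most of the remaining work consists in recovering the scheme and the functions from these foliations.

We do not estimate the number of derivatives that is needed. In particular, our results apply to generic polynomial networks of sufficiently high degree, but say nothing about splines of low degree. For schemes with functions of several variables that are not irredundant we prove only Theorem \ref{main persistence}.

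\section{Schemes of superposition and the main results}\label{results}

A \emph{scheme} $\Gamma$ is a finite directed acyclic graph without multiple edges whose vertices are divided into $n$ labeled \emph{inputs}, $m\geq 1$ labeled \emph{outputs}, and \emph{hidden} vertices. Inputs have no parents, and outputs have no children. A vertex that is not an input is called a \emph{gate}. We require that every gate has a parent and that every hidden vertex has a child, so that from every gate there is a path to an output. For a gate $c$ we denote by $P(c)$ the set of its parents and put
\[
T(c):=P(c)\cup\{c\}.
\]
We fix a total order $\prec$ of the vertices in which the inputs come first and parents precede their children. To each vertex $v$ we attach an indeterminate $t_v$. For a set $S$ of vertices we write $t_S=(t_v)_{v\in S}$, and similarly for other families.

A \emph{superposition} $\Phi$ on $\Gamma$ assigns a function $\varphi_c(t_{P(c)})$ to each gate $c$. It defines functions $x_v$ on $\R^n$: for the inputs these are the coordinates, and for the gates
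\[
x_c=\varphi_c(x_{P(c)}).
\]
The functions attached to the outputs form a map $F_\Phi$ to $\R^m$. In statements that are local near a point $p$, the function $\varphi_c$ needs to be defined only near $x_{P(c)}(p)$. We call $\Phi$ \emph{additive}, or a \emph{Kolmogorov--Arnold network}, if
\[
\varphi_c(t_{P(c)})=\sum_{v\in P(c)}\varphi_{cv}(t_v)\quad\text{for all gates } c.
\]
We will work in two settings. In the \emph{general setting} all superpositions are allowed, and in the \emph{additive setting} only additive ones are.

The \emph{$k$-jet} $j^k_p\Phi$ is the collection of the Taylor coefficients of orders $1,\ldots,k$ of the functions $\varphi_c$ at $x_{P(c)}(p)$ or, in the additive setting, of the functions $\varphi_{cv}$ at $x_v(p)$. In either setting we denote the affine space of such collections by $J^k(\Gamma)$.

Throughout, $\Phi$ is compared with a superposition $\Psi$ on a scheme $\Gamma'$ with the same $n$ and $m$. For $\Psi$ we write $\psi_c$, $y_v$, $P'$, $T'$, $\prec'$ in place of $\varphi_c$, $x_v$, $P$, $T$, $\prec$.

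\begin{theorem}\label{main additive}
In the additive setting, suppose that every hidden vertex of $\Gamma$ has at least two parents. Then there exist an integer $k\geq2$ and a nonzero polynomial $\Delta$ on $J^k(\Gamma)$ with the following property.

Let $\Phi$ and $\Psi$ be networks of class $C^k$ on $\Gamma$ and on a scheme $\Gamma'$ with at most as many hidden vertices. Assume that $\Delta(j^k_p\Phi)\neq0$ and that $F_\Psi=F_\Phi$ near $p$. Then the vertices of $\Gamma'$ can be identified with those of $\Gamma$, preserving the labels of inputs and outputs, so that $P(c)\subset P'(c)$ for every gate $c$ and
\begin{equation}\label{affine}
y_v=a_vx_v+b_v\quad\text{near } p
\end{equation}
for every vertex $v$. Here $a_v\neq0$ and $b_v$ are constants, equal to $1$ and $0$ for inputs and outputs. Moreover, for every gate $c$ and for $t$ near $x(p)$,
\begin{equation}\label{edges}
\psi_c\big((a_vt_v+b_v)_{v\in P'(c)}\big)=a_c\varphi_c(t_{P(c)})+b_c+\sum_w e_{cw}\big(t_w-\varphi_w(t_{P(w)})\big),
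\end{equation}
where the $e_{cw}$ are constants and the sum is over the hidden vertices $w$ with $T(w)\subset P'(c)$.
\end{theorem}

The assumption on $\Gamma$ is necessary, because a hidden vertex with one parent can be removed by composing functions. The transformations \eqref{edges} never change $F_\Phi$, so the conclusion cannot be improved. Call a scheme \emph{layered} if its vertices are arranged in layers and every edge leads from a layer to the next one. If $\Gamma'$ is layered then the sum in \eqref{edges} is empty, because $T(w)$ contains both ends of an edge.

The next corollary is a global version. Spaces of smooth functions carry the topology of uniform convergence of each derivative on compact sets.

\begin{corollary}\label{global}
Let $\Gamma$ and $k$ be as in Theorem \ref{main additive}, and let $U\subset\R^n$ be bounded and open. In the space of networks on $\Gamma$ with $\varphi_{cv}\in C^\infty(\R)$ there is an open dense set $\mathcal O$ such that the following statements hold.
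\begin{enumerate}
\item Let $\Phi\in\mathcal O$, let $\Psi$ be a $C^\infty$ network with at most as many hidden vertices, and let $F_\Psi=F_\Phi$ on a nonempty connected open set $V\subset U$. Then \eqref{affine} holds on all of $V$. If $\Gamma'$ is layered, then $\psi_{cv}(a_vt+b_v)-a_c\varphi_{cv}(t)$ is constant on $x_v(V)$ for all $v\in P'(c)$, where $\varphi_{cv}:=0$ for $v\notin P(c)$.
\item For every $d\geq k$, the set $\mathcal O$ contains a nonempty Zariski open subset of the space of networks in which all $\varphi_{cv}$ are polynomials of degree at most $d$.
\end{enumerate}
\end{corollary}

We turn to the general setting. A set $S$ of vertices is called \emph{independent} if there are $|S|$ vertex-disjoint directed paths that start at inputs and end at the vertices of $S$. Paths of length zero are allowed.

\begin{definition}\label{irredundant}
A scheme is \emph{irredundant} if, for every gate $c$, the set $P(c)$ is independent and has at least two elements, and $P(c)\cup\{v\}$ is independent for every vertex $v\notin T(c)$.
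\end{definition}

\begin{remark}
By Lindstr\"om's lemma \cite{lindstrom}, a set $S$ is independent if and only if the linear forms $x_S$ are linearly independent for a generic choice of linear functions $\varphi_c$. Thus the definition excludes gates in which an argument can be dropped or exchanged for another available variable.

A scheme built from functions of two variables is irredundant whenever any two of the triples $T(c)$ share at most one vertex. Indeed, regard the linear forms $x_v$ as points of a projective space. Each gate adds a generic point of the line through its parents. By induction, all points are distinct and the sets $T(c)$ are the only collinear triples.
\end{remark}

Let $N_j(\Gamma)$ be the number of gates with $j$ parents. We say that $\Gamma'$ is \emph{at most as complex as} $\Gamma$ if either $N_j(\Gamma')=N_j(\Gamma)$ for all $j$, or $N_j(\Gamma')<N_j(\Gamma)$ for the largest $j$ at which these numbers differ. For a hidden vertex $w$ put
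\[
M(w):=T(w)\cap\bigcap_{c:\ w\in P(c)}P(c).
\]
This set consists of $w$ and of those of its parents that accompany it wherever it is used.

\begin{theorem}\label{main general}
In the general setting, let $\Gamma$ be irredundant and let $\Gamma'$ be at most as complex as $\Gamma$. Then there exist an integer $k\geq1$ and a nonzero polynomial $\Delta$ on $J^k(\Gamma)$ with the following property.

Let $\Phi$ and $\Psi$ be superpositions of class $C^k$ on $\Gamma$ and $\Gamma'$ such that $\Delta(j^k_p\Phi)\neq0$ and $F_\Psi=F_\Phi$ near $p$. Then $\Gamma'$ can be identified with $\Gamma$ by an isomorphism of graphs preserving the labels, so that for every hidden vertex $w$
\begin{equation}\label{gauge}
y_w=\chi_w(x_{M(w)})\quad\text{near }p,\qquad \frac{\partial\chi_w}{\partial t_w}\big(x_{M(w)}(p)\big)\neq0,
\end{equation}
with some functions $\chi_w$ of class $C^k$.
\end{theorem}

Conversely, any functions $\chi_w$ as in \eqref{gauge} define a triangular, locally invertible change of the arguments of each gate. Hence they determine a unique germ $\Psi$ with $F_\Psi=F_\Phi$. For example, in $\varphi(\alpha(x_1,x_2,x_3),x_3,x_4)$ one may replace $\alpha$ by $\chi(\alpha,x_3)$.

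Our last result puts no restriction on the size of $\Gamma'$.

\begin{theorem}\label{main persistence}
For every scheme $\Gamma$, in either setting, there is a residual set of $C^\infty$ superpositions $\Phi$ on $\Gamma$ with the following property. Let $\Psi$ be a $C^\infty$ superposition on an arbitrary scheme, with $F_\Psi=F_\Phi$ on an open set $V$. Then near each point of a dense open subset of $V$:
\begin{enumerate}
\item in the general setting, the arguments of each gate of $\Phi$ are functions of the arguments of a single gate of $\Psi$;
\item in the additive setting, if every hidden vertex of $\Gamma$ has at least two parents, then each hidden variable of $\Phi$ is a function of a single hidden variable of $\Psi$, and different ones correspond to different ones.
\end{enumerate}
\end{theorem}

In Section \ref{reduction} we reduce all of these statements to Theorem \ref{formal} on formal power series. That theorem is proved in Section \ref{proof}, using the tools of Section \ref{tools}. A compactness argument needed for the reduction is given in the appendix (Section \ref{appendix}).

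\section{Free formal superpositions and the reduction to their uniqueness}\label{reduction}

Let $K$ be a field of characteristic zero, let $R=K[[x_1,\ldots,x_n]]$, let $\mathfrak m$ be its maximal ideal, and let $L$ be its field of fractions. For a finite tuple $u$ of elements of $\mathfrak m$, we denote by $K[[u]]\subset R$ the set of all power series in $u$, and by $\langle du\rangle\subset L^n$ the span over $L$ of the differentials of its entries.

A \emph{formal superposition} over $K$ is defined as before, with the $\varphi_c$ being power series without constant term. Then $x_v\in\mathfrak m$ for all $v$. It is called \emph{free} if all coefficients of positive degree of all the series $\varphi_c$ (in the additive setting, of all the $\varphi_{cv}$) are algebraically independent over $\Q$.

\begin{lemma}\label{linear}
Let $\Phi$ be free, and put $\ell_v:=dx_v(0)$.
\begin{enumerate}
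\item If $S$ is independent, then the forms $\ell_v$ with $v\in S$ are linearly independent.
\item If every hidden vertex has at least two parents, then the forms $\ell_v$, where $v$ is not an output, are nonzero and pairwise non-proportional.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\ell_c=\sum_{v\in P(c)}\alpha_{cv}\ell_v$ with algebraically independent $\alpha_{cv}$, so item (1) is Lindstr\"om's lemma. We prove item (2) by induction along $\prec$, starting from the inputs. Let $w$ be hidden and let $u\prec w$ not be an output. In the sum $\ell_w\wedge\ell_u=\sum_v\alpha_{wv}\,\ell_v\wedge\ell_u$ some product $\ell_v\wedge\ell_u$ is nonzero, because $w$ has a parent different from $u$. The $\alpha_{wv}$ are algebraically independent over the field generated by the coefficients of the earlier forms. Hence the sum is nonzero.
\end{proof}

\begin{theorem}\label{formal}
Let $\Phi$ and $\Psi$ be formal superpositions over $K$ on $\Gamma$ and $\Gamma'$ such that $\Phi$ is free and $F_\Phi=F_\Psi$. In the additive setting assume that every hidden vertex of $\Gamma$ has at least two parents. Then the following statements hold.
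\begin{enumerate}
\item In the general setting, for every gate $c$ of $\Gamma$ there is a gate $c'$ of $\Gamma'$ with $\langle dx_{P(c)}\rangle\subset\langle dy_{P'(c')}\rangle$. In the additive setting, there is an injection $\sigma$ from the hidden vertices of $\Gamma$ to those of $\Gamma'$ with $\langle dx_w\rangle=\langle dy_{\sigma(w)}\rangle$.
\item In the additive setting, if $\Gamma'$ has at most as many hidden vertices as $\Gamma$, then the conclusions of Theorem \ref{main additive} hold as identities of formal series, with constants in $K$ and all $b_v=0$.
\item In the general setting, if $\Gamma$ is irredundant and $\Gamma'$ is at most as complex as $\Gamma$, then the conclusions of Theorem \ref{main general} hold with formal series $\chi_w$ and $p=0$.
\end{enumerate}
\end{theorem}

The passage to finite jets rests on the following lemma, proved in the appendix. By an \emph{algebraic property} of a pair of $r$-jets we mean a property expressed through polynomial equations over $\Q$ in their coordinates and in finitely many auxiliary scalars, by means of finitely many logical connectives and quantifiers. Note that the Taylor coefficients of $F_\Phi$ of orders $1,\ldots,k$ are polynomials over $\Q$ in the $k$-jet of $\Phi$.

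\begin{lemma}\label{transfer}
Fix $\Gamma$, $\Gamma'$, and one of the two settings. Suppose that an algebraic property holds for the $r$-jets of $\Phi$ and $\Psi$ whenever these are formal superpositions over an algebraically closed field of characteristic zero, $\Phi$ is free, and $F_\Phi=F_\Psi$. Then there are $k\geq r$ and a nonzero polynomial $\Delta$ on $J^k(\Gamma)$ with rational coefficients such that the property holds for all complex jets $\alpha\in J^k(\Gamma)$ and $\beta\in J^k(\Gamma')$ that give the same $k$-jet of $F$ and satisfy $\Delta(\alpha)\neq0$.
\end{lemma}

We now deduce the results of Section \ref{results} from Theorem \ref{formal}.

\begin{proof}[Proof of Theorem \ref{main additive}]
There are finitely many schemes $\Gamma'$ up to isomorphism. So it suffices to treat one of them, and then to take the largest $k$ and the product of the polynomials $\Delta$.

Apply Lemma \ref{transfer} with $r=2$ to the following property: the conclusion of Lemma \ref{linear}(2) holds, and there are an identification of vertices with $P(c)\subset P'(c)$ and scalars $a_w\neq0$, $e_{cw}$ such that \eqref{affine} and \eqref{edges}, with $b_v=0$, hold modulo terms of degree $3$. If $\Delta(j^k_p\Phi)\neq0$, then this property holds for the jets of $\Phi$ and $\Psi$ at every point $q$ of a small ball around $p$.

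For hidden $w$, the vertex identified with $w$ is the only hidden vertex $w'$ of $\Gamma'$ with $dy_{w'}\wedge dx_w=0$ at $q$. Hence, after shrinking the ball, the identification does not depend on $q$. We get
\[
dy_w=a_w(q)\,dx_w,\qquad \operatorname{Hess}y_w=a_w(q)\operatorname{Hess}x_w,\qquad dx_w\neq0.
\]
The first equation shows that $a_w$ is a real function of class $C^1$. Differentiating it and using the second gives $da_w\otimes dx_w=0$. Thus $a_w$ is constant, which proves \eqref{affine}.

Fix a gate $c$, and write
\[
\psi_c\big((a_vt_v+b_v)_v\big)-a_c\varphi_c=\sum_v h_v(t_v),\qquad t_w-\varphi_w=\sum_v r_{wv}(t_v).
\]
The property says that
\begin{equation}\label{two jets}
h_v^{(j)}(x_v(q))=\sum_w e_{cw}(q)\,r_{wv}^{(j)}(x_v(q))\qquad\forall\, v\in P'(c),\ j=1,2.
\end{equation}
The vectors $(r'_{wv})_v$ are linearly independent, since the last nonzero entry of each is a $1$ in position $w$. So the $e_{cw}$ are real functions of class $C^1$. Differentiating \eqref{two jets} with $j=1$ and using it with $j=2$ gives $\sum_w r'_{wv}\,de_{cw}=0$ for all $v$. Hence the $e_{cw}$ are constant. Since $x_v(q)$ ranges over a neighborhood of $x_v(p)$, the two sides of \eqref{edges} differ by a constant. They agree at $t=x(p)$.
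\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Let $\mathcal O$ consist of the networks such that at every point $q$ of the closure of $U$:
\begin{itemize}
\item[(a)] the Taylor series of the function $p\mapsto\Delta(j_p^k\Phi)$ is nonzero;
\item[(b)] the Taylor series of the functions $x_w-x_w(q)$, for hidden $w$, are nonzero and pairwise non-proportional.
\end{itemize}
This set is open by compactness. By the preceding proof, applied with $\Psi=\Phi$, the inequality $\Delta(j^k_0\Phi)\neq0$ implies the conclusion of Lemma \ref{linear}(2). So, by the identity theorem, $\mathcal O$ contains every polynomial network with $\Delta(j_0^k\Phi)\neq0$. For $d\geq k$, the expression $\Delta(j_0^k\Phi)$ is a nonzero polynomial in the coefficients of a network of degree at most $d$, as one sees by setting the constant terms to zero. This proves item (2) and the density of $\mathcal O$.

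Let $\Phi$, $\Psi$, and $V$ be as in item (1). By (a), Theorem \ref{main additive} applies at every point of a dense open set $G\subset V$. Apply it at one point to obtain an identification of vertices and constants $a_w,b_w$. Fix a hidden $w$, and let $Z$ be the interior of the set in $V$ where $y_w=a_wx_w+b_w$. It suffices to show that $Z$ is closed in $V$.

Let $q\in V$ lie in the closure of $Z$. Denote by $J(f)$ the vector of partial derivatives of $f$ of orders $1,\ldots,r$. By (b), for large $r$ the vectors $J(x_v)$ with $v$ hidden are nonzero and pairwise non-proportional at $q$. By continuity, $J(y_w)=a_wJ(x_w)$ at $q$. Hence, on a small ball $B$ around $q$, we have $J(x_w)\neq0$, and $J(y_w)$ is not proportional to $J(x_v)$ for any hidden $v\neq w$. Near each point of $G\cap B$ the function $y_w$ is an affine function of some hidden $x_v$, and therefore $v=w$. It follows that $J(y_w)=\alpha J(x_w)$ on $B$, where $\alpha$ is smooth and locally constant on the dense set $G\cap B$. Thus $\alpha=a_w$ on $B$, and $B\subset Z$.

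If $\Gamma'$ is layered, then $h_v'(x_v)=0$ on $G$ by \eqref{two jets}, and hence on $V$. This gives the last claim of item (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main general}]
Apply Lemma \ref{transfer} with $r=1$ to the following property: the conclusion of Lemma \ref{linear}(1) holds, and there is an isomorphism $\sigma:\Gamma\to\Gamma'$ preserving the labels such that, for hidden $w$, the form $dy_{\sigma(w)}$ is a linear combination of the forms $dx_v$, $v\in M(w)$, with a nonzero coefficient of $dx_w$. This property then holds at every $q$ near $p$, with an isomorphism $\sigma_q$.

Let $E_c(q)$ be the span of $dx_{P(c)}$ at $q$. We claim that
\begin{equation}\label{no inclusion}
E_a(q)\subset E_c(q)\quad\text{only if}\quad a=c.
\end{equation}
Indeed, by irredundancy the inclusion implies $T(a)\subset T(c)$. If $a\neq c$, then $a\prec c$, so $T(a)\subset P(c)$. This is impossible, because $dx_{T(a)}$ is linearly dependent and $dx_{P(c)}$ is not.

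By triangularity, $E_c(q)$ is also the span of $dy_{P'(\sigma_q(c))}$ at $q$. If $\sigma_q=\sigma$ along a sequence $q\to p$, then in the limit $E_a(p)\subset E_c(p)$ for $a=\sigma_p^{-1}\sigma(c)$. Hence $\sigma=\sigma_p$ by \eqref{no inclusion}. So $\sigma_q=\sigma_p$ for all $q$ near $p$. The forms $dx_{M(w)}$ are linearly independent, because $M(w)\subset P(c)$ for a child $c$ of $w$. Now \eqref{gauge} follows by completing $x_{M(w)}$ to a system of local coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main persistence}]
Let $p\in\Q^n$, and let $\Delta$ be a nonzero polynomial over $\Q$ on some $J^k(\Gamma)$. The condition $\Delta(j^k_p\Phi)\neq0$ is open. It is also dense, because adding to each $\varphi_c$ a polynomial vanishing at $x_{P(c)}(p)$ changes the jet arbitrarily. Thus, for $\Phi$ in a residual set, the Taylor series at every rational point, with constant terms omitted, form a free formal superposition over $\R$.

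On a dense open subset of $V$ every subfamily of the differentials $dx_v$, $dy_{v'}$ has locally constant rank. At a rational point of this subset, these ranks equal the ranks over $L$ of the corresponding Taylor series. So the inclusions of Theorem \ref{formal}(1) hold pointwise near such a point, and they give the stated functional dependence.
\end{proof}

\section{Elimination of arbitrary functions and variation of coefficients}\label{tools}

In the first two statements, $y^1,\ldots,y^s$ with $s\geq1$ are finite tuples of elements of $\mathfrak m$, and
\begin{equation}\label{W}
W=\mu_1K[[y^1]]+\cdots+\mu_sK[[y^s]],\qquad \mu_i\in L.
\end{equation}
The following lemma is the form of Abel's method that we need.

\begin{lemma}\label{abel lemma}
Let $u\in\mathfrak m$ satisfy $du\notin\langle dy^i\rangle$ for all $i$. Then there are an integer $N\geq0$ and a linear differential operator $D$ with coefficients in $L$ such that $DW=0$ and
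\begin{equation}\label{D}
D\big(\lambda f(u)\big)=\lambda f^{(N)}(u)+\sum_{j<N}\beta_j(\lambda)f^{(j)}(u)\qquad\forall\,\lambda\in L,\ f\in K[[t]],
\end{equation}
where the $\beta_j(\lambda)\in L$ do not depend on $f$.
\end{lemma}
\begin{proof}
Choose vector fields $X_i$ with coefficients in $L$ such that $X_iu=1$ and $X_iy^i=0$. Let $C_i\subset L$ be the field of fractions of $K[[y^i]]$. Then $X_i$ is $C_i$-linear. We make two observations.

First, let $X$ be any vector field and $\beta\in L$. By the chain rule, $XC_i\subset\sum_jC_i\,Xy^i_j$. Hence $X+\beta$ maps every finite dimensional $C_i$-subspace of $L$ into another such subspace.

Second, if such a subspace contains $\mu\neq0$, then the $C_i$-linear operator $X_i-(X_i\mu)/\mu$ kills $\mu$ and therefore lowers its dimension. So the subspace is annihilated by a product of operators of the form $X_i+\beta$.

Now annihilate $\mu_1C_1$ by such a product with $i=1$. By the first observation, this product maps $\mu_2C_2$ into a finite dimensional $C_2$-subspace, which we annihilate next, and so on. The result is a product $D$ of $N$ operators of the form $X_i+\beta$ with $DW=0$. Since $X_iu=1$, each factor raises the order of the highest derivative of $f$ by one and preserves its coefficient. This gives \eqref{D}.
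\end{proof}

\begin{corollary}\label{abel cor}
Let $\lambda\in L$.
\begin{enumerate}
\item Let $z$ be a finite tuple in $\mathfrak m$. If $\lambda\neq0$ and $\lambda f(z)\in W$ for every series $f$ without constant term, then $\langle dz\rangle\subset\langle dy^i\rangle$ for some $i$.
\item Let $u$ be as in Lemma \ref{abel lemma}. If $\lambda f(u)\in K[[u]]+W$ for every series $f$ without constant term, then $d\lambda\wedge du=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that the conclusion of (1) fails. Since $K$ is infinite, some $K$-linear combination $u$ of the entries of $z$ satisfies $du\notin\langle dy^i\rangle$ for all $i$. Put $\nu=\lambda u\neq0$. Then $D(\nu f(u))=0$ for all $f\in K[[t]]$. Taking $f=1,t,\ldots,t^N$ in \eqref{D} gives successively $\beta_0(\nu)=\cdots=\beta_{N-1}(\nu)=0$ and $\nu=0$, a contradiction.

For (2), put $\nu=\lambda u$ again. Since $u\neq0$, substitution identifies $K((t))$ with a subfield $C\subset L$. It suffices to show that $\nu\in C$. For every $f\in K[[t]]$ there is $g\in K[[t]]$ with $\nu f(u)+g(u)\in W$, and then
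\[
\nu f^{(N)}(u)+g^{(N)}(u)+\sum_{j<N}\Big(\beta_j(\nu)f^{(j)}(u)+\beta_j(1)g^{(j)}(u)\Big)=0.
\]
If $\nu\notin C$, then there are two $C$-linear maps $L\to C$ sending $(\nu,1)$ to $(1,0)$ and to $(0,1)$. Applying them, we obtain a fixed system of two linear differential equations over $K((t))$ for the pair $(f,g)$, solved with respect to $f^{(N)}$ and $g^{(N)}$. Its solutions in $K((t))$ form a space of dimension at most $2N$ over the field of constants $K$. This contradicts the fact that $f$ is arbitrary.
\end{proof}

Let $\delta$ be a derivation of the field $K$. We let it act on all power series coefficientwise. The Leibniz rule gives
\begin{equation}\label{chain}
\delta\big(g(z)\big)=(\delta g)(z)+\sum_j\frac{\partial g}{\partial t_j}(z)\,\delta z_j
\end{equation}
for every series $g$ and every tuple $z$ in $\mathfrak m$. The coordinates $x_1,\ldots,x_n$ are killed by $\delta$. Hence, for any formal superposition, induction along $\prec$ yields
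\begin{equation}\label{variation}
\delta x_v=\sum_{\text{gates }a}\lambda_{va}\,(\delta\varphi_a)(x_{P(a)}).
\end{equation}
Here the $\lambda_{va}\in R$ do not depend on $\delta$. They are given by $\lambda_{va}=0$ for $v\prec a$, $\lambda_{aa}=1$, and
\begin{equation}\label{lambda}
\lambda_{ca}=\sum_{v\in P(c)}\frac{\partial\varphi_c}{\partial t_v}(x_{P(c)})\,\lambda_{va}\qquad\text{for all gates }c\neq a.
\end{equation}

\begin{lemma}\label{derivation}
Let $\Phi$ be free, and let $a$ be a gate.
\begin{enumerate}
\item There is an output $o$ with $\lambda_{oa}(0)\neq0$.
\item Let $f(t_{P(a)})$ be a series over $K$ without constant term, which in the additive setting is a sum of series in one variable. Then there is a derivation $\delta$ of $K$ with $\delta\varphi_a=f$ and $\delta\varphi_c=0$ for $c\neq a$. For this derivation, $\delta x_v=\lambda_{va}f(x_{P(a)})$ for all $v$.
\end{enumerate}
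\end{lemma}
\begin{proof}
By \eqref{lambda}, $\lambda_{oa}(0)$ is the sum, over all paths from $a$ to $o$, of the products of the linear coefficients along the path. Different paths give different monomials, so the sum is nonzero as soon as a path exists. This proves (1). A derivation can be prescribed arbitrarily on an algebraically independent set, and in characteristic zero it extends to every larger field \cite[Chapter VIII, \S5]{lang}. Together with \eqref{variation}, this proves (2).
\end{proof}

\section{Proof of Theorem \ref{formal}}\label{proof}

\subsection{Proof of item (1)}
Let $a$ be a gate of $\Gamma$, and choose $o$ as in Lemma \ref{derivation}(1). Apply the derivation of Lemma \ref{derivation}(2) to the corresponding component of the identity $F_\Phi=F_\Psi$. Using \eqref{variation} for $\Psi$, we obtain
\begin{equation}\label{key}
\lambda_{oa}\,f(x_{P(a)})=\sum_{\text{gates }c'\text{ of }\Gamma'}\mu_{c'}\,(\delta\psi_{c'})(y_{P'(c')}),
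\end{equation}
where the $\mu_{c'}\in R$ do not depend on $f$ or $\delta$. In the general setting, the right side lies in the fixed space $\sum_{c'}\mu_{c'}K[[y_{P'(c')}]]$, and Corollary \ref{abel cor}(1) gives the claim.

In the additive setting, let $w$ be hidden, let $a$ be a child of $w$, and take $f=f(t_w)$. The right side of \eqref{key} lies in $\sum_{c'}\sum_{v\in P'(c')}\mu_{c'}K[[y_v]]$. By the same corollary, $dx_w\in\langle dy_{\sigma(w)}\rangle$ for some vertex $\sigma(w)$ that is not an output. By Lemma \ref{linear}(2), we have $dx_w\neq0$, the vertex $\sigma(w)$ is not an input, and $\sigma$ is injective.

\subsection{The additive case}
Here $\Phi$ is a free additive superposition in which every hidden vertex has at least two parents. For every gate $c$ put
\[
r_c:=t_c-\varphi_c(t_{P(c)}).
\]
By a \emph{relation} we mean a series $\sum_vh_v(t_v)$, where $v$ runs over the vertices that are not outputs, such that $h_v(0)=0$ and $\sum_vh_v(x_v)=0$. These are the abelian relations of the web defined by the functions $x_v$.

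\begin{lemma}\label{relations}
\begin{enumerate}
\item Every relation is a $K$-linear combination of the series $r_w$ with $w$ hidden.
\item The variables occurring in a linear combination $\sum_ce_cr_c$ over all gates are exactly the $t_v$ with $v\in\bigcup_{e_c\neq0}T(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a nonzero relation, let $w$ be the last vertex with $h_w\neq0$. It is hidden, because the inputs come first and satisfy no relation. Choose $u\in P(w)$, and apply to the relation the derivation of Lemma \ref{derivation}(2) with $a=w$ and $f=f(t_u)$. Since $\delta x_v=0$ for $v\prec w$, formula \eqref{chain} gives
\[
h_w'(x_w)\,f(x_u)=-\sum_v(\delta h_v)(x_v)\ \in\ K[[x_u]]+\sum_{v\neq u}K[[x_v]].
\]
By Lemma \ref{linear}(2), Corollary \ref{abel cor}(2) applies. It yields $h_w''(x_w)\,dx_w\wedge dx_u=0$, so $h_w=e\,t_w$ with $e\in K$. Subtracting $e\,r_w$ leaves a relation involving only vertices before $w$. Item (1) follows by induction.

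The part of $\sum_ce_cr_c$ depending on $t_v$ is $e_vt_v-\sum_{c:\,v\in P(c)}e_c\varphi_{cv}(t_v)$, where $e_v=0$ for an input. Suppose that $v$ has $d$ children. The coefficients of degrees $2,\ldots,d+1$ of the $d$ series $\varphi_{cv}$ form a square matrix with algebraically independent entries, which is invertible. So $t_v$ and these series are linearly independent over $K$, and item (2) follows.
\end{proof}

We now prove item (2) of Theorem \ref{formal}. The injection $\sigma$ of item (1) must be a bijection, and we use it and the labels to identify the vertices of the two schemes. For hidden $w$, the series $x_w$ is part of a formal coordinate system and $\langle dy_w\rangle=\langle dx_w\rangle$. Hence $y_w=g_w(x_w)$ with a nonzero series $g_w$ without constant term.

We show by induction along $\prec'$ that every hidden $w$ satisfies $g_w=a_wt_w$, $P(w)\subset P'(w)$, and \eqref{edges}. Assume this for all hidden $v\prec'w$. Then
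\[
H:=g_w(t_w)-\psi_w\big((a_vt_v)_{v\in P'(w)}\big)
\]
is a relation. By Lemma \ref{relations}, $H=\sum_ve_vr_v$, where $T(v)\subset T'(w)$ whenever $e_v\neq0$. If $e_v\neq0$ and $v\neq w$, then $v\prec'w$. By the induction hypothesis all vertices of $T(v)$ then precede $w$ in $\prec'$, so $T(v)\subset P'(w)$. Comparing the parts depending on $t_w$ gives $g_w=e_wt_w$. Thus $a_w:=e_w\neq0$, and so $P(w)\subset P'(w)$. The identity $H=\sum_ve_vr_v$ is now \eqref{edges} for the gate $w$.

Finally, let $o$ be an output. Since $x_o=y_o$, the series $\varphi_o-\psi_o((a_vt_v)_v)$ is a relation. Hence
\[
t_o-\psi_o\big((a_vt_v)_{v\in P'(o)}\big)=r_o+\sum_{w\text{ hidden}}e_wr_w.
\]
By Lemma \ref{relations}(2), $P(o)\subset P'(o)$, and $T(w)\subset P'(o)$ whenever $e_w\neq0$. This is \eqref{edges} for $o$, and item (2) is proved.

\subsection{The irredundant case}
Here we work in the general setting, $\Gamma$ is irredundant, and $\Phi$ is free. For a gate $c$ put
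\[
R_c:=K[[x_{P(c)}]],\qquad \Pi_c:=\langle dx_{P(c)}\rangle.
\]
By Lemma \ref{linear}(1), the series $x_{P(c)}$ are part of a formal coordinate system. So substitution of $x_{P(c)}$ is injective, and $y\in R$ belongs to $R_c$ if and only if $dy\in\Pi_c$. By the same lemma and the argument given for \eqref{no inclusion},
\begin{equation}\label{flat}
dx_v\in\Pi_c\ \Longrightarrow\ v\in T(c),\qquad\qquad \Pi_a\subset\Pi_c\ \Longrightarrow\ a=c.
\end{equation}
Call a set of vertices \emph{small} if it is a proper subset of some $P(c)$.

\begin{lemma}\label{shared}
\begin{enumerate}
\item For distinct gates $w$ and $c$, the set $T(w)\cap T(c)$ is small, and every element of $R_w\cap R_c$ is a series in $x_{T(w)\cap T(c)}$.
\item If $A$ and $B$ are small and $g(x_A)=h(x_B)$, then $g(t_A)=h(t_B)$ as power series.
\end{enumerate}
\end{lemma}
\begin{proof}
In item (1) we may assume that $w\prec c$. Then $T(w)\cap T(c)=T(w)\cap P(c)$, which is a proper subset of $P(c)$ by \eqref{flat}. Put $A=P(w)$ and $B=P(c)$. In both items we now have to study an identity $g(x_A)=h(x_B)$.

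Let $H:=g(t_A)-h(t_B)$, where in item (1) we substitute $\varphi_w(t_A)$ for $t_w$ if $w\in B$. Then $H(x)=0$. We claim that all the series $H_v:=\frac{\partial H}{\partial t_v}(x)$ vanish.

Otherwise let $a$ be the last vertex with $H_a\neq0$. Since $\sum_vH_v\,dx_v=0$ and the inputs come first, $a$ is a gate. In item (1) it differs from $w$ and $c$, because $H$ involves neither $t_w$ nor $t_c$. Apply the derivation of Lemma \ref{derivation}(2) to $H(x)=0$, noting in item (1) that $\delta\varphi_w=0$. We get
\[
H_a\,f(x_{P(a)})=(\delta h)(x_B)-(\delta g)(x_A)\ \in\ K[[x_A]]+K[[x_B]].
\]
By Corollary \ref{abel cor}(1), $\Pi_a$ is contained in $\langle dx_A\rangle$ or in $\langle dx_B\rangle$. In item (1) these spaces are $\Pi_w$ and $\Pi_c$. In item (2) each is a proper subspace of some $\Pi_b$. Both cases contradict \eqref{flat}, which proves the claim.

In item (1), for $v\in B\setminus T(w)$ the claim gives $\frac{\partial h}{\partial t_v}(x_B)=0$. So $h$ does not depend on $t_v$, as required. In item (2) it shows in the same way that $g$ and $h$ depend only on $t_{A\cap B}$. They are equal because substitution of $x_{A\cap B}$ is injective.
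\end{proof}

We prove item (3) of Theorem \ref{formal} in four steps.

\smallskip
{\bf 1.} \emph{Matching the gates.} Write $\Pi'_{c'}:=\langle dy_{P'(c')}\rangle$. By item (1) of the theorem, for every gate $c$ we can choose a gate $\sigma(c)$ with $\Pi_c\subset\Pi'_{\sigma(c)}$. We show by descending induction on $j$ that $\sigma$ is a bijection between the gates with $j$ parents in the two schemes, and that $\Pi_c=\Pi'_{\sigma(c)}$ for these gates.

Assume this for all larger values, and let $|P(c)|=j$. The gate $\sigma(c)$ has at least $\dim\Pi_c=j$ parents. If it had more, then $\Pi'_{\sigma(c)}=\Pi_a$ for some $a\neq c$, contrary to \eqref{flat}. Hence it has $j$ parents and $\Pi_c=\Pi'_{\sigma(c)}$. By \eqref{flat} again, $\sigma$ is injective on the gates with $j$ parents. Since $N_i(\Gamma')=N_i(\Gamma)$ for $i>j$, the assumption on complexity gives $N_j(\Gamma')\leq N_j(\Gamma)$. This completes the induction.

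Identify the gates by $\sigma$ and the inputs by their labels. Then
\begin{equation}\label{in Rc}
y_v\in R_c\qquad\text{for every gate $c$ and every } v\in T'(c).
\end{equation}
Let $o$ be an output of $\Gamma$, and let $c$ be the output of $\Gamma'$ with the same label. Then $x_o=y_c\in R_c$, so $o\in T(c)$ by \eqref{flat}. As $o$ has no children, $o=c$. Thus the identification preserves the outputs with their labels, and hence also the hidden vertices.

\smallskip
{\bf 2.} \emph{The series $\chi_w$.} Let $w$ be hidden, and let $c$ be a child of $w$ in $\Gamma'$. By \eqref{in Rc}, $y_w\in R_w\cap R_c$. By Lemma \ref{shared}(1), $y_w=\chi_w(x)$ for a series $\chi_w$ in the variables indexed by the small set $T(w)\cap T(c)$. By Lemma \ref{shared}(2), $\chi_w$ does not depend on $c$. Let $S(w)\subset T(w)$ be the set of vertices whose variables occur in $\chi_w$. For an input $v$ put $\chi_v=t_v$ and $S(v)=\{v\}$.

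Then $S(v)\subset T(c)$ whenever $v\in P'(c)$; for inputs this follows from \eqref{in Rc} and \eqref{flat}. Since $dy_{P'(c)}$ spans $\Pi_c$, we conclude that
\begin{equation}\label{Uc}
U_c:=\bigcup_{v\in P'(c)}S(v)\subset T(c)\qquad\text{and}\qquad |U_c|\geq|P(c)|.
\end{equation}

\smallskip
{\bf 3.} \emph{Matching the edges.} We show by induction along $\prec'$ that $U_c=P(c)$ and that all vertices of $P(c)$ precede $c$ in $\prec'$. Let $v\in P'(c)$. Then $v\prec'c$, and by the induction hypothesis no vertex of $S(v)$ comes after $v$ in $\prec'$. So all vertices of $U_c$ precede $c$. In particular $c\notin U_c$, and \eqref{Uc} gives $U_c=P(c)$.

Let $w$ be hidden, and let $c$ be its first child in $\Gamma$ with respect to $\prec'$. Since $w\in U_c$, we have $w\in S(v)\subset T(v)$ for some hidden $v\in P'(c)$. As $v\prec'c$, the vertex $v$ is not a child of $w$ in $\Gamma$. Therefore $v=w$, that is, $w\in S(w)$.

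It follows that $P'(c)\subset U_c=P(c)$ for every gate $c$. These sets have the same cardinality by Step 1, so $\Gamma'=\Gamma$. Moreover, $S(w)\subset U_c=P(c)$ for every child $c$ of $w$, and hence $S(w)\subset M(w)$.

\smallskip
{\bf 4.} \emph{Nondegeneracy of $\chi_w$.} Put $\chi_o=t_o$ for the outputs. For every gate $c$, injectivity of the substitution of $x_{P(c)}$ gives the identity
\begin{equation}\label{conjugacy}
\chi_c\big|_{t_c=\varphi_c(t_{P(c)})}=\psi_c\big((\chi_v)_{v\in P(c)}\big)
\end{equation}
of series in $t_{P(c)}$. Fix a hidden $w$. Let $\xi$ be the vector with entries $\xi_v=\lambda_{vw}(0)$, and let $\eta_v$ be the value on $\xi$ of the linear part of $\chi_v$. Then $\eta_v=0$ for $v\prec w$, and $\eta_w=\frac{\partial\chi_w}{\partial t_w}(0)$. By \eqref{lambda} and \eqref{conjugacy},
\[
\eta_c=\sum_{v\in P(c)}\frac{\partial\psi_c}{\partial t_v}(0)\,\eta_v\qquad\text{for all gates } c\neq w.
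\]
If $\eta_w=0$, then all $\eta_v$ vanish. In particular $\lambda_{ow}(0)=\eta_o=0$ for every output $o$, which contradicts Lemma \ref{derivation}(1). This proves \eqref{gauge} and completes the proof of Theorem \ref{formal}. \qed

\section{Appendix: From formal series to finite jets}\label{appendix}

Here we prove Lemma \ref{transfer}. We use two standard facts \cite{marker}. By elimination of quantifiers, a subset of $\C^N$ defined by an algebraic property is a finite union of sets given by polynomial equations and inequations over $\Q$. By \L o\'s's theorem, an algebraic property holds in an ultraproduct of fields if and only if it holds for a set of indices belonging to the ultrafilter.

For $k\geq r$, let $B_k$ be the set of complex jets $\alpha\in J^k(\Gamma)$ for which there is a complex jet $\beta\in J^k(\Gamma')$ such that $\alpha$ and $\beta$ give the same $k$-jet of $F$ and the property fails. We must show that, for some $k$, a nonzero polynomial over $\Q$ vanishes on $B_k$.

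Suppose not. Then, for every $k$, one of the sets in the description of $B_k$ is nonempty and is given by inequations alone. Hence $B_k$ contains every jet whose coordinates are algebraically independent over $\Q$. Fix a free formal superposition $\Phi$ over $\C$. For every $k\geq r$ we obtain a formal superposition $\Psi_k$ on $\Gamma'$ such that $F_{\Psi_k}$ and $F_\Phi$ agree up to order $k$, while the property fails for the $r$-jets of $\Phi$ and $\Psi_k$.

Let $K$ be the ultrapower of $\C$ with respect to a nonprincipal ultrafilter on the indices $k$. It is an algebraically closed field containing $\C$, and $\Phi$ is free over it. Let $\Psi$ be the formal superposition over $K$ whose coefficients are the classes of the sequences of coefficients of the $\Psi_k$. Each coefficient of $F_\Psi-F_\Phi$ is a polynomial in finitely many coefficients of $\Phi$ and $\Psi$, and it vanishes for the pair $(\Phi,\Psi_k)$ when $k$ is large. Hence $F_\Psi=F_\Phi$. On the other hand, the property fails for $(\Phi,\Psi)$, because it fails for every $(\Phi,\Psi_k)$. This contradicts the hypothesis of the lemma. \qed

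\end{document}
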